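# Sliding a loop along a path: a short proof of the Félix–Thomas–Vigué-Poirrier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Félix, Thomas and Vigué-Poirrier proved that, for a simply connected closed $d$-manifold and field coefficients, the intersection morphism $I:\mathbb H_*(LM)\to H_*(\Omega M)$ has central image and a kernel of nilpotency index at most $d/2$. We deduce both statements from the naturality of the Gysin map, applied to the two ends of a cylinder. The proof uses no Hochschild cohomology, chain model or spectral sequence. It works over any commutative ring and for any fundamental group, and it bounds the nilpotency index by the Lusternik–Schnirelmann category.

## 1. Introduction

Let $M$ be a closed connected oriented smooth $d$-manifold with base point $m$. Write $L$ for its free loop space and $\Omega$ for the space of loops based at $m$. Homology is singular, with coefficients in a commutative ring $R$.

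Chas and Sullivan [CS] defined the *loop product* $\bullet$ on $\mathbb H_*(L)=H_{*+d}(L)$. It is associative, and its unit is the class of the constant loops. They also defined the *intersection morphism*
$$I:\mathbb H_*(L)\to H_*(\Omega),$$
a ring homomorphism to the Pontryagin ring. Both definitions are recalled in §2.

For an ideal $J$, put $\operatorname{Nil}J=\sup\{n: J^n\neq0\}$. Let $\operatorname{cat}M$ be the least $n$ such that $M$ is covered by $n+1$ open sets whose inclusions into $M$ are null-homotopic.

**Theorem.** *For every such $M$ and $R$:*

1. *The image of $I$ lies in the graded centre of $H_*(\Omega)$.*
2. $\operatorname{Nil}(\ker I)\le\operatorname{cat}M$.
3. *If $M$ is simply connected, then $\operatorname{Nil}(\ker I)\le d/2$.*

For $M$ simply connected and $R$ a field, (1) and (3) are the main theorem of Félix, Thomas and Vigué-Poirrier [FTV, Theorem A = Theorem 5.2]. They obtain (2) when, in addition, the field has characteristic zero [FTV, Theorem B(a)].

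### Previous proofs

- **The original proof** starts from the Cohen–Jones ring isomorphism [CJ] between loop homology and the Hochschild cohomology of $C^*(M)$. A relative version of that isomorphism identifies $I$. The authors then construct a chain model for $I$ and, for centrality, an auxiliary free resolution. The published version [FTV2] states the results for Hochschild cohomology.
- **The Cohen–Jones–Yan spectral sequence** [CJY] gives the shortest earlier route to (3) that I know. One proves that a chain-level loop product respects the Serre filtration, computes $E^2=H^*(M;H_*(\Omega))$ using Poincaré duality, and identifies $I$ with an edge homomorphism.
- **Later algebraic proofs** are due to Shamir [Sh]. He obtains centrality from the action of Hochschild cohomology on the derived category, and nilpotency from a multiplicative spectral sequence. Briggs and Gélinas [BG] identify the image as an $A_\infty$-centre. To apply to the geometric map $I$, these arguments still need the comparison with Hochschild cohomology.

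### What is new

Here both halves of the theorem follow from one lemma, whose proof is a single naturality identity. No comparison theorem or spectral sequence is needed. Beyond the Chas–Sullivan structure recalled above, we use only homotopy invariance, excision, the exact sequence of a pair, and the basic rules for cross and cap products. Part (3) also uses a triangulation of $M$.

The result is stronger than that of [FTV], since the coefficients are arbitrary and (1) and (2) do not require simple connectivity. I have not found (2) in this generality in the literature, nor its refinement in §4. The chain model of [FTV] and their finer rational results on the image of $I$ are neither used nor reproved.

### Sources of the ideas

The description of the Gysin map by short geodesics follows [FTV, §2.2] and Hingston–Wahl [HW]. The homotopy in §3.1 is the one by which Chas and Sullivan prove commutativity of the loop product. It corresponds to the familiar centrality relation of open–closed field theories (compare [CHO]). Homotopy invariance of actions of loop homology on path spaces has been studied by Stegemeyer [St]. The covering argument in §3.2 adapts the classical proof that cup-length is at most category, and similar nilpotence arguments occur in fibrewise homotopy theory [CrJ].

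## 2. The definitions

We use Moore paths, which are parametrized by intervals $[0,\ell]$ with $\ell\ge0$. Concatenation is written from left to right. It is strictly associative, and paths of duration $0$ are units. Rescaling to $[0,1]$ is a homotopy equivalence over $M$ to the usual loop space and respects concatenation up to homotopy, so this choice changes nothing in homology. Put $\operatorname{ev}(\alpha)=\alpha(0)$, and $L_U=\operatorname{ev}^{-1}(U)$ for $U\subset M$.

Fix a Riemannian metric and a positive $\varepsilon$ smaller than the injectivity radius. Let
$$N=\{(y,z)\in M\times M:\operatorname{dist}(y,z)<\varepsilon\}.$$
This is a tubular neighbourhood of the diagonal $\Delta$. Let $\tau\in H^d(N,N\setminus\Delta)$ be its Thom class.

Let $X$ be a space, $Y\subset X$ an open subset, and $f:X\to M$ a map. Put
$$P_f=\{(\alpha,x)\in L\times X:\alpha(0)=f(x)\},$$
$$N_f=\{(\alpha,x)\in L\times X:(\alpha(0),f(x))\in N\}.$$
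Then $P_f$ is closed, and $N_f$ is an open neighbourhood of it. Write $P_f|_Y$ and $N_f|_Y$ for the parts where $x\in Y$. The class $\tau$ pulls back to $\tau_f\in H^d(N_f,N_f\setminus P_f)$. Define
$$r:N_f\to P_f,\qquad r(\alpha,x)=(\sigma^{-1}\alpha\sigma,\,x),$$
where $\sigma$ is the shortest geodesic from $\alpha(0)$ to $f(x)$, parametrized by arc length. Shrinking $\sigma$ shows that $r$ is a deformation retraction over $X$.

For $a\in H_{p+d}(L)$, define
$$T^a_f:H_j(X,Y)\to H_{j+p}(P_f,P_f|_Y)$$
by applying the usual Gysin map to $a\times x$. Explicitly, it is the composite
$$
\begin{aligned}
H_j(X,Y)&\xrightarrow{\ a\times\ }H_{j+p+d}\big(L\times X,\ (L\times Y)\cup((L\times X)\setminus P_f)\big)\\
&\ \cong\ H_{j+p+d}\big(N_f,\ N_f|_Y\cup(N_f\setminus P_f)\big)\\
&\xrightarrow{\ \tau_f\cap\ }H_{j+p}(N_f,N_f|_Y)\xrightarrow{\ r_*\ }H_{j+p}(P_f,P_f|_Y).
\end{aligned}
$$
The isomorphism is excision of the closed complement of $N_f$. The relative cap product is defined because $N_f|_Y$ and $N_f\setminus P_f$ are open.

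The two Chas–Sullivan operations are special cases, with $Y=\emptyset$.

- **Loop product.** Take $f=\operatorname{ev}:L\to M$ and let $c(\alpha,\beta)=\alpha\beta$. Then $a\bullet b=c_*T^a_{\operatorname{ev}}(b)$.
- **Intersection morphism.** Take $f$ to be the inclusion of the point $m$, so that $P_f=\Omega$. Then $I(a)=T^a_f(1)$.

These are the definitions in [FTV, §2.2 and §3.4]: excision followed by the Thom isomorphism. The Thom isomorphism is the cap product with the Thom class followed by the inverse of $H_*(P_f)\cong H_*(N_f)$, and that inverse is $r_*$. Conventions in the literature differ by signs depending only on degrees. Such signs do not affect the Theorem, and we omit them from the two definitions.

Two properties can be read off from the construction.

**(N) Naturality.** *For a map of pairs $\varphi:(X',Y')\to(X,Y)$, with $Y'$ and $Y$ open,*
$$T^a_f\circ\varphi_*=(1\times\varphi)_*\circ T^a_{f\varphi}.$$
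Indeed, $1\times\varphi$ pulls $P_f$, $N_f$ and $\tau_f$ back to $P_{f\varphi}$, $N_{f\varphi}$ and $\tau_{f\varphi}$, and it commutes with $r$. So it commutes with each arrow of the composite.

**(C) Constant maps.** *If $f$ is constant with value $m$, then $P_f=\Omega\times X$ and*
$$T^a_f(x)=I(a)\times x .$$
Indeed, in this case $P_f$, $N_f$, $\tau_f$ and $r$ are obtained from those for a point by taking the product with $X$. Now apply the rule $(u\times1)\cap(a\times x)=(u\cap a)\times x$ [D, VII.12].

## 3. Proof of the Theorem

**Sliding Lemma.** *Let $Y\subset X$ be open and let $h:X\times[0,1]\to M$ be a homotopy. Let $\Phi:P_h\to X$ be a continuous map such that $\Phi(\alpha,x,t)\in Y$ whenever $x\in Y$. Write $h_t:X\to M$ and $\Phi_t:P_{h_t}\to X$ for the restrictions at time $t$. Then, for $a\in H_{p+d}(L)$, the map*
$$(\Phi_t)_*\,T^a_{h_t}:H_*(X,Y)\to H_{*+p}(X,Y)$$
*does not depend on $t$.*

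*Proof.* Let $i_t:(X,Y)\to(X\times[0,1],Y\times[0,1])$ be the inclusion at time $t$. Then $h_t=h\,i_t$ and $\Phi_t=\Phi\circ(1\times i_t)$, so (N) gives
$$(\Phi_t)_*\,T^a_{h_t}=\Phi_*\,T^a_h\,(i_t)_*.$$
The maps $i_t$ are all homotopic. ∎

### 3.1. The image is central

*We slide the inserted loop from the beginning of a based loop to its end.*

Take $X=\Omega$ and $Y=\emptyset$. For $\gamma\in\Omega$ of duration $\ell$, put
$$h_t(\gamma)=\gamma(t\ell),\qquad \Phi_t(\alpha,\gamma)=\gamma|_{[0,t\ell]}\ \alpha\ \gamma|_{[t\ell,\ell]} .$$
The concatenation is defined because $\alpha(0)=\gamma(t\ell)$ on $P_{h_t}$.

Let $a\in H_{p+d}(L)$ and $x\in H_q(\Omega)$. Both $h_0$ and $h_1$ are constant with value $m$, so (C) gives
$$T^a_{h_0}(x)=T^a_{h_1}(x)=I(a)\times x.$$
Also $\Phi_0(\alpha,\gamma)=\alpha\gamma$ and $\Phi_1(\alpha,\gamma)=\gamma\alpha$. By the Sliding Lemma,
$$I(a)\cdot x=(\Phi_0)_*\big(I(a)\times x\big)=(\Phi_1)_*\big(I(a)\times x\big)=(-1)^{pq}\,x\cdot I(a).$$
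The sign comes from interchanging the factors of the cross product. This proves (1). ∎

### 3.2. The kernel is nilpotent

*We slide the inserted loop to $m$ along a null-homotopy.*

The loop $\alpha\beta$ has the same base point as $\beta$. So for open sets $V\subset W\subset M$, the formula for the loop product defines an operator
$$\mu_a=c_*T^a_{\operatorname{ev}}:H_*(L_W,L_V)\to H_{*+p}(L_W,L_V).$$
By (N), these operators commute with the maps induced by inclusions of pairs. On $H_*(L)$, the operator $\mu_a$ is multiplication by $a$.

**Claim.** *Let $U,V\subset M$ be open, with $U\hookrightarrow M$ null-homotopic. If $I(a)=0$, then $\mu_a=0$ on $H_*(L_{U\cup V},L_V)$.*

*Proof.* By excision, it suffices to prove that $\mu_a=0$ on the homology of the pair $(X,Y)=(L_U,L_{U\cap V})$. Since $M$ is connected, there is a homotopy $g_t:U\to M$ from the inclusion to the constant map $m$. Put
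$$h_t(\beta)=g_t(\beta(0)),\qquad \Phi_t(\alpha,\beta)=\eta\,\alpha\,\eta^{-1}\beta,$$
where $\eta$ is the path $s\mapsto g_s(\beta(0))$, $0\le s\le t$.

The loop $\Phi_t(\alpha,\beta)$ is based at $\beta(0)$. Hence it lies in $X$, and it lies in $Y$ if $\beta$ does. We have $h_0=\operatorname{ev}$ and $\Phi_0=c$, while $h_1$ is constant with value $m$. The Sliding Lemma and (C) give
$$\mu_a(x)=(\Phi_1)_*\big(I(a)\times x\big)=0. \qquad ∎$$

Now let $U_0,\dots,U_n$ be an open cover of $M$ by sets with null-homotopic inclusions. Put $W_{-1}=\emptyset$, $W_j=U_0\cup\dots\cup U_j$, and
$$F_j=\operatorname{im}\big(H_*(L_{W_j})\to H_*(L)\big).$$
Thus $F_n=H_*(L)$ and $F_{-1}=0$.

Let $a\in\ker I$ be homogeneous and let $b\in H_*(L_{W_j})$, where $0\le j\le n$. By the Claim, $\mu_a(b)$ maps to zero in $H_*(L_{W_j},L_{W_{j-1}})$. By exactness it comes from $H_*(L_{W_{j-1}})$. Therefore
$$(\ker I)\bullet F_j\subset F_{j-1}.$$
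Applying this $n+1$ times, starting from the unit $1\in F_n$, gives $(\ker I)^{n+1}=0$. This proves (2). ∎

### 3.3. The bound $d/2$

Part (3) follows from (2) and the classical inequality $\operatorname{cat}M\le\lfloor d/2\rfloor$ for simply connected $M$. We include its proof.

Triangulate $M$ and pass to the barycentric subdivision. Give the barycentre of each $k$-simplex the colour $\lfloor k/2\rfloor$. The vertices of a simplex of the subdivision are barycentres of simplices of distinct dimensions, so at most two of them have any given colour. Hence the vertices of colour $j$ span a graph $\Gamma_j$.

Let $U_j$ be the set of points with a positive barycentric coordinate at some vertex of colour $j$. These $\lfloor d/2\rfloor+1$ open sets cover $M$. Scaling the coordinates of the other colours to zero, and renormalizing, deforms $U_j$ into $\Gamma_j$. Every map from a graph to a simply connected space is null-homotopic, so $U_j\hookrightarrow M$ is null-homotopic. ∎

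The proof of the Theorem is complete.

## 4. Complements

In characteristic zero, [FTV, Theorem 6.3(a)] bounds $\operatorname{Nil}(\ker I)$ by the category of the rationalization $M_0$. The argument above also gives this bound, together with an analogue for all coefficients.

**Proposition.** *Let $\rho:B\to M$ be a map such that $[M]=\rho_*z$ for some $z\in H_d(B;R)$. If $B$ is covered by $n+1$ open sets on each of which $\rho$ is null-homotopic, then $(\ker I)^{n+1}=0$.*

*Proof.* For open $W\subset B$, put
$$L_W=\{(\beta,y)\in L\times W:\beta(0)=\rho(y)\}.$$
Define $\mu_a$ as before, using $\operatorname{ev}(\beta,y)=\beta(0)$ and $c(\alpha,(\beta,y))=(\alpha\beta,y)$.

The Claim holds for open $U,V\subset B$ with $\rho|_U$ null-homotopic. In its proof, take $g_t:U\to M$ from $\rho|_U$ to $m$, and put
$$h_t(\beta,y)=g_t(y),\qquad \Phi_t(\alpha,(\beta,y))=(\eta\alpha\eta^{-1}\beta,\,y),$$
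where $\eta(s)=g_s(y)$ for $0\le s\le t$. The filtration argument of §3.2 then shows that $\mu_{a_0}\cdots\mu_{a_n}=0$ on $H_*(L_B)$ for all homogeneous $a_0,\dots,a_n\in\ker I$.

By (N), the map $H_*(L_B)\to H_*(L)$ induced by projection commutes with every $\mu_a$. Its image contains the unit, as one sees by pushing $z$ forward along $y\mapsto(\text{constant loop at }\rho(y),\,y)$. Hence $a_0\bullet\dots\bullet a_n=0$. ∎

Let $M$ be simply connected and let $k$ be a field. The Toomer invariant $e_k(M)$ is the least $n$ for which the Ganea map $G_n(M)\to M$ is surjective in $k$-homology. It is standard that $\operatorname{cat}G_n(M)\le n$, and that $e_k(M)\le\operatorname{cat}M_0$ in characteristic zero (see [T] and [FHT, §§27–29]). Taking $B=G_n(M)$ gives
$$\operatorname{Nil}(\ker I)\le e_k(M)$$
over every field. This contains [FTV, Theorem 6.3(a)].

**Sharpness.** Let $R\ne0$. The constant loops embed the intersection ring of $M$, which is isomorphic to $H^{-*}(M)$, into $\mathbb H_*(L)$ [CS]. Classes of negative degree lie in $\ker I$. Therefore
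$$\operatorname{cup\text{-}length}_R(M)\le\operatorname{Nil}(\ker I)\le\operatorname{cat}M .$$
For $\mathbb{CP}^n$ all three numbers equal $n=d/2$, so (2) and (3) are sharp. For the torus $T^d$ they all equal $d$, so simple connectivity cannot be dropped from (3).
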